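\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\p}{\partial}
\newcommand{\ideal}[1]{\langle#1\rangle}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Growth and Levi factors of the higher Yau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
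We prove the inequality conjecture of Hussain, Yau, and Zuo for all isolated hypersurface singularities: the dimensions of the $k$-th Yau algebras increase strictly with $k$, and the Yau number bounds the dimension of the derivation algebra of each Hessian algebra.
We also determine the Levi factor of the $k$-th Yau algebra for all $k\ge2$.
For $k=1$ we do so for curves, surfaces, quasihomogeneous singularities, and singularities of large multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$, write $\mm$ for the maximal ideal of $\OO=\CC\{x_1,\dots,x_n\}$, and let $X$ be an isolated hypersurface singularity with equation $f\in\mm^2$ and Jacobian ideal $J=\ideal{\p_1f,\dots,\p_nf}$.
For $k\ge0$, set
\[
I_k=\ideal{f}+\mm^kJ,\quad A^k=\OO/I_k,\quad L^k=\Der_\CC A^k,\quad\tau^k=\dim A^k,\quad\lambda^k=\dim L^k.
\]
Up to isomorphism these algebras depend only on $X$, and $A^0$ determines $X$ by the Mather--Yau theorem \cite{MY82}.
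The Lie algebra $L^0$ is the \emph{Yau algebra} and $\lambda^0$ is the \emph{Yau number}.
The \emph{$k$-th Yau algebras} $L^k$ were introduced by Hussain, Yau, and Zuo \cite{HYZ20}.
The same authors considered the \emph{Hessian algebras} $H_l$ of Dimca and Sticlaru \cite{DS15}, which are the quotients of $A^0$ by the $l\times l$ minors of $\Hess(f)$, and the numbers $\lambda_l=\dim\Der_\CC H_l$.
They conjectured \cite{HYZ21a,HYZ21b,HYZ21c} that
\begin{equation}\label{eq:conj}
\cdots>\lambda^{k+1}>\lambda^k>\cdots>\lambda^0\ge\lambda_l\qquad\text{for }l=1,\dots,n.
\end{equation}
They verified parts of this chain for binomial and trinomial singularities.
The comparison of $\lambda^0$ with $\lambda_n$ was begun in \cite{CHYZ20} and recently completed by Liu and Yau \cite{LY26}.
To our knowledge, the conjecture has otherwise remained open.
Our first result proves it in a sharper form.

\begin{thm}\label{thm:growth}
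Let $X$ be any isolated hypersurface singularity as above.
\begin{enumerate}
\item[(a)] For every $k\ge0$,
\[
\lambda^{k+1}-\lambda^k\ge(n-1)(\tau^{k+1}-\tau^k)\ge(n-1)^2.
\]
The first inequality is an equality for all sufficiently large $k$.
\item[(b)] Every quotient algebra $B$ of $A^0$ satisfies $\dim\Der_\CC B\le\lambda^0$.
\end{enumerate}
\end{thm}

\begin{cor}
The inequalities \eqref{eq:conj} hold for every isolated hypersurface singularity in $n\ge2$ variables.
\end{cor}

We turn from the size of $L^k$ to its structure.
By a theorem of Yau \cite{Yau91}, with further proofs by Schulze \cite{Sch10} and Perepechko \cite{Per14}, $L^0$ is always solvable.
Liu, Yau, and Zuo \cite[Main Thm.~B]{LYZ26} showed that $\Der_\CC H_n$ is solvable unless $X$ is stably of type $D_4$.
Unlike these two Lie algebras, $L^k$ for $k\ge1$ is sensitive to the quadratic part of $f$.
By the splitting lemma, we may write
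\begin{equation}\label{eq:split}
f=x_1^2+\dots+x_r^2+g(x_{r+1},\dots,x_n),\qquad g\in\mm^3,
\end{equation}
where $r$ is the rank of $\Hess(f)$ at the origin.

\begin{thm}\label{thm:levi}
Let $f$ be as in \eqref{eq:split}.
\begin{enumerate}
\item[(a)] Let $k\ge2$. Then $L^k$ is solvable if $r\le2$, and its Levi factor is $\fso_r(\CC)$ if $r\ge3$.
\item[(b)] The Levi factor of $L^1$ is the direct sum of $\fsl_r(\CC)$ and the Levi factor of the first Yau algebra of $g$.
The first summand is zero if $r\le1$, and the second is zero if $n-r\le1$.
\end{enumerate}
\end{thm}

This leaves $L^1$ in multiplicity at least three.
Here, besides $D_4$, an infinite series of exceptions appears.

\begin{thm}\label{thm:first}
Let $f\in\mm^3$.
Assume that $n\le3$, or that $X$ is quasihomogeneous, or that $\ord f\ge2n$.
Then $L^1$ fails to be solvable exactly when $X$ is isomorphic to one of
\begin{align*}
D_4&\colon\ x^3+y^3=0&&(n=2),\\
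T_{3,3,p}&\colon\ x^3+y^3+z^p+xyz=0&&(n=3,\ p\ge4).
\end{align*}
In these cases its Levi factor is $\fsl_2(\CC)$.
\end{thm}

The proof of Theorem~\ref{thm:first} counts the minimal generators of an $\fsl_2$-stable ideal by means of highest weights.
This technique is due to Schulze \cite{Sch10}, building on M\"uller \cite{Mue86}.
Schulze's criterion for an arbitrary ideal, applied to $I_1$, requires $\ord f>n^2-n+2$.
We reach a linear bound by passing to the first order neighborhood of a highest weight line.
In the quasihomogeneous case we combine the theorems of Schulze and Perepechko, as is done for $H_n$ in \cite{LYZ26}.

\begin{rmk}
We do not know whether the list in Theorem~\ref{thm:first} is complete without the additional hypotheses.
A further exception would be non-quasihomogeneous with $n\ge4$ and $3\le\ord f<2n$.
Theorems~\ref{thm:growth} and~\ref{thm:levi} carry no such restriction.
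\end{rmk}

\section{Proofs}

Write $\Theta=\bigoplus_i\OO\p_i$ and $V=\mm/\mm^2$.
For an $\mm$-primary ideal $I$, let $\nu(I)=\dim I/\mm I$ be its minimal number of generators, and let
\[
\Theta_I=\{\delta\in\Theta\mid\delta(I)\subseteq I\}\supseteq I\Theta.
\]
We begin with some standard facts (cf.~\cite{Sch10,Per14}).

\begin{lem}\label{lem:basic}
Let $I$ be an $\mm$-primary ideal.
\begin{enumerate}
\item[(a)] We have $\Der_\CC(\OO/I)=\Theta_I/I\Theta$, and hence
\begin{equation}\label{eq:dim}
\dim\Der_\CC(\OO/I)=n\dim\OO/I-\dim\Theta/\Theta_I.
\end{equation}
\item[(b)] We have $\Theta_I\subseteq\mm\Theta$, and $\Theta_I$ preserves $\mm I$ and $I:\mm$.
\item[(c)] Let $\fg(I)$ be the image of $\Theta_I$ in $\fgl(V)$.
If $I\subseteq\mm^2$, then $\Der_\CC(\OO/I)$ and $\fg(I)$ have isomorphic Levi factors.
\item[(d)] If $I\subseteq\mm^2$ and $\Der_\CC(\OO/I)$ is not solvable, then, in suitable coordinates, $I$ is stable under a Lie algebra $\fs\cong\fsl_2(\CC)$ of linear vector fields.
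\end{enumerate}
\end{lem}

\begin{proof}
(a) Given a derivation $D$ of $\OO/I$, lift each $D(x_i)$ to some $a_i\in\OO$ and put $\delta=\sum a_i\p_i$.
The two derivations $\OO\to\OO/I$ defined by $D$ and $\delta$ agree on polynomials and vanish on a high power of $\mm$.
So they are equal, which means that $\delta\in\Theta_I$ induces $D$.
It induces zero exactly if all $a_i$ lie in $I$.

(b) Let $\delta\in\Theta_I$ and take $j\ge1$ minimal with $x_i^j\in I$.
Then $jx_i^{j-1}\delta(x_i)\in I$, so $\delta(x_i)$ is not a unit.
The other assertions follow from the Leibniz rule.

(c) Since $I\subseteq\mm^2$, the Lie algebra $\Der_\CC(\OO/I)$ maps onto $\fg(I)$.
The kernel strictly raises the $\mm$-adic filtration of $\OO/I$ and is therefore nilpotent.

(d) By Levi's theorem, $\Der_\CC(\OO/I)$ contains a copy of $\fsl_2(\CC)$.
By complete reducibility, $\mm^2/I$ has a stable complement in $\mm/I$.
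Lift a basis of this complement to coordinates of $\OO$.
In these coordinates the lifts in (a) can be chosen linear.
\end{proof}

The growth of $\lambda^k$ comes from the recursion
\begin{equation}\label{eq:rec}
I_{k+1}=\ideal{f}+\mm I_k
\end{equation}
together with the following lemma, which we state for any number of equations.

\begin{lem}\label{lem:step}
Let $I$ be $\mm$-primary, let $h_1,\dots,h_c\in I$, and put $I'=\ideal{h_1,\dots,h_c}+\mm I$.
Then
\[
\dim\Der_\CC(\OO/I')-\dim\Der_\CC(\OO/I)\ge(n-c)\dim I/I'.
\]
Equality holds if $I':\mm=I$ and the linear map
\[
\epsilon\colon\Theta_I\to(I/I')^c,\qquad\delta\mapsto(\delta h_1,\dots,\delta h_c),
\]
is surjective.
\end{lem}

\begin{proof}
Every $\delta\in\Theta_I$ preserves $\mm I$.
So it preserves $I'$ if and only if $\delta h_j\in I'$ for all $j$.
Thus $\ker\epsilon=\Theta_I\cap\Theta_{I'}$, and
\begin{equation}\label{eq:codim}
\dim\Theta/\Theta_{I'}\le\dim\Theta/\ker\epsilon\le\dim\Theta/\Theta_I+c\dim I/I'.
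\end{equation}
The inequality follows by \eqref{eq:dim}.
If $I':\mm=I$, then $\Theta_{I'}\subseteq\Theta_I$ by Lemma~\ref{lem:basic}(b), so the first step in \eqref{eq:codim} is an equality.
If $\epsilon$ is surjective, so is the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
(a) The first inequality is Lemma~\ref{lem:step} with $I=I_k$, $c=1$, and $h_1=f$.
Let $R=\OO/\ideal{f}$.
By \eqref{eq:rec}, $\tau^{k+1}-\tau^k$ is the minimal number of generators of the $\mm$-primary ideal $I_kR$.
By Krull's height theorem, this is at least $\dim R=n-1$, which gives the second inequality.

It remains to check the two conditions for equality when $k$ is large.
Assume that $\mm^k\subseteq J$.
For $\xi\in\mm^k\Theta$ we have $\xi f\in\mm^kJ$ and
\[
\xi(\mm^kJ)\subseteq\mm^kJ+\mm^{2k}=\mm^kJ.
\]
Thus $\mm^k\Theta\subseteq\Theta_{I_k}$.
The elements $\xi f$ exhaust $\mm^kJ$, so $\epsilon$ is surjective.

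By \eqref{eq:rec}, $\bigoplus_jI_j/I_{j+1}$ is a finitely generated graded module over $\bigoplus_j\mm^j/\mm^{j+1}$.
Its submodule annihilated by $V$ has finite length, and hence vanishes in all degrees $j\ge j_0$, for some $j_0$.
In other words, if $j\ge j_0$, $h\in I_j$, and $\mm h\subseteq I_{j+2}$, then $h\in I_{j+1}$.
It follows that
\[
(I_{k+1}:\mm)\cap I_{j_0}=I_k\qquad\text{for }k\ge j_0.
\]
Since $n\ge2$, there is a nonzerodivisor $x\in\mm R$.
By the Artin--Rees lemma, there is a constant $j_1$ such that $\mm^{k+1}R:x\subseteq\mm^{k-j_1}R$ for $k\ge j_1$.
Therefore $I_{k+1}:\mm\subseteq I_{j_0}$ for large $k$, and then $I_{k+1}:\mm=I_k$.

(b) Let $B=\OO/I$ with $I\supseteq I_0$, and let $\varphi_B\colon B^n\to B^n$ be multiplication by $\Hess(f)$.
A derivation of $B$ is a vector $a\in B^n$ such that $\sum_ja_j\p_jh=0$ in $B$ for all $h$ in a generating set of $I$.
For $h=f$ this condition is void, and for $h=\p_1f,\dots,\p_nf$ it reads $\varphi_B(a)=0$.
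Hence $\Der_\CC B\subseteq\ker\varphi_B$, with equality for $B=A^0$ (this description of $L^0$ is also used in \cite{LY26}).
Since $\varphi_B$ is an endomorphism of a finite dimensional space and $\coker\varphi_B$ is a quotient of $\coker\varphi_{A^0}$,
\[
\dim\Der_\CC B\le\dim\ker\varphi_B=\dim\coker\varphi_B\le\dim\coker\varphi_{A^0}=\lambda^0.\qedhere
\]
\end{proof}

For $k\ge1$ we have $I_k\subseteq\mm^2$.
By Lemma~\ref{lem:basic}(c), we may therefore compute the Levi factor of $L^k$ in $\fg(I_k)$.

\begin{proof}[Proof of Theorem~\ref{thm:levi}]
Let $q=x_1^2+\dots+x_r^2$, and let $U=(I_0+\mm^2)/\mm^2\subseteq V$ be the span of $x_1,\dots,x_r$.

(a) Let $\delta\in\Theta_{I_k}$.
Then $\delta f=af+\xi f$ for some $a\in\OO$ and $\xi\in\mm^k\Theta$.
As $k\ge2$, the vector field $\delta'=\delta-\xi$ acts on $V$ as $\delta$ does.
It satisfies $\delta'f=af$, and it preserves $I_0$ because
\[
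\delta'(\p_if)=\p_i(af)+[\delta',\p_i]f\in I_0.
\]
So $\delta$ preserves $U$, and its action on the cotangent space $V/U$ of $A^0$ lies in the image $\mathfrak{r}\subseteq\fgl(V/U)$ of $L^0$.
This image is solvable by Yau's theorem.
The quadratic terms of $\delta'f=af$ show that $\delta|_U$ multiplies $q$ by $a(0)$.
We obtain a homomorphism
\[
\fg(I_k)\to(\fso(q)+\CC\cdot\mathrm{id}_U)\oplus\mathfrak{r},
\]
whose kernel is abelian since it maps $V$ to $U$ and $U$ to zero.
Hence $\fg(I_k)$ is solvable for $r\le2$, and its Levi factor embeds in $\fso(q)$ for $r\ge3$.
Conversely, the vector fields $x_i\p_j-x_j\p_i$ with $i,j\le r$ annihilate $f$, and so preserve $J$ and $I_k$.
They span $\fso(q)$, which is semisimple for $r\ge3$.

(b) If $r=n$, then $I_1=\mm^2$ and $L^1=\fgl_n(\CC)$.
Let $r<n$, and let $I_1(g)\subseteq\OO'=\CC\{x_{r+1},\dots,x_n\}$ be the ideal $I_1$ formed for $g$.
Then
\[
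I_1=\ideal{x_1,\dots,x_r}\mm+I_1(g)\OO,\qquad I_1(g)\subseteq\mm^3.
\]
The space of quadratic parts of elements of $I_1$ is $UV$.
So $\fg(I_1)$ preserves $UV$, and hence also $U=\{v\in V\mid vV\subseteq UV\}$.
For $\delta\in\Theta_{I_1}$, the derivation
\[
h\mapsto\delta(h)|_{x_1=\dots=x_r=0}
\]
of $\OO'$ preserves $I_1(g)$ and acts on $V/U$ as $\delta$ does.
This gives a homomorphism
\[
\fg(I_1)\to\fgl(U)\oplus\fg(I_1(g))
\]
with abelian kernel.
It is surjective because $I_1$ is preserved by $\Theta_{I_1(g)}$ and by the $x_i\p_j$ with $i,j\le r$.
The claim follows.
(The same splitting is obtained for general trivial extensions in \cite[Main Thm.~C]{LYZ26}.)
\end{proof}

We now prepare the proof of Theorem~\ref{thm:first}.
Let $d=\ord f\ge3$, let $f_d$ be the leading form of $f$, and put
\[
T=I_1\subseteq\mm^d,\qquad\bb=T:\mm.
\]
Then $J\subseteq\bb\subseteq\mm^{d-1}$, and $\Theta_T$ preserves $\bb$.
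Write $T_d$ and $\bb_{d-1}$ for the images of $T$ in $\mm^d/\mm^{d+1}$ and of $\bb$ in $\mm^{d-1}/\mm^d$.
By Euler's formula, $T_d$ is spanned by the forms $x_i\p_jf_d$.
It is thus the tangent space to the $\mathrm{GL}_n$-orbit of $f_d$, and we have
\begin{equation}\label{eq:bounds}
\nu(T)\le n^2+1,\qquad T_d=V\bb_{d-1},\qquad n\le\dim T_d\le n^2.
\end{equation}
Let $\ell$ be a line through the origin with coordinate $t$.
The derivative of $f|_\ell$ lies in $J|_\ell$, so $f|_\ell\in t\cdot J|_\ell$ and $T|_\ell=t\cdot J|_\ell$.
Since $J\subseteq\bb$ and $\mm\bb\subseteq T$, it follows that
\begin{equation}\label{eq:line}
T|_\ell=\ideal{t^e}\quad\text{and}\quad\bb|_\ell=\ideal{t^{e-1}}\quad\text{for some }e=e(\ell)\ge d.
\end{equation}

If $L^1$ is not solvable, we choose coordinates and $\fs$ as in Lemma~\ref{lem:basic}(d), and identify $V$ with the space of linear forms.
Then $V$ is a nontrivial $\fs$-module, the ideals $T$ and $\bb$ are $\fs$-stable, and
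\[
M=T/\mm T
\]
is an $\fs$-module of dimension $\nu(T)$.
Weights refer to a standard semisimple element $H\in\fs$, and $Y\in\fs$ denotes the lowering operator.

\begin{lem}\label{lem:count}
If $L^1$ is not solvable, then $\nu(T)\ge n(d+1)/2$.
\end{lem}

\begin{proof}
Choose $x_1,\dots,x_n$ to be weight vectors adapted to a decomposition of $V$ into irreducible modules, with $x_1$ of the largest weight $w\ge1$.
Let $\pp=\ideal{x_2,\dots,x_n}$.
Then $H(\pp)\subseteq\pp$ and $Y(\OO)\subseteq\pp$, so $H$ and $Y$ act on
\[
\bar\OO=\OO/\pp^2=\CC\{x_1\}\oplus P,\qquad P=\pp/\pp^2=\bigoplus_{i\ge2}\CC\{x_1\}x_i.
\]
Let $\bar T$ be the image of $T$ in $\bar\OO$, and put $N=\bar T\cap P$ and $\bar M=\bar T/\mm\bar T$.

We first show that $\dim\bar M=n$.
By \eqref{eq:line} for the $x_1$-axis, there are $h\in\bar T$ and $b\in\bb$ congruent modulo $\pp$ to $x_1^e$ and $x_1^{e-1}$ respectively, and $\bar T=\CC\{x_1\}h\oplus N$.
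As $b\pp\subseteq T$, we have $x_1^{e-1}P\subseteq N$.
So $N$ has rank $n-1$, and $\bar T$ is free of rank $n$ over $\CC\{x_1\}$.
Moreover, $\pp\bar T=x_1^eP\subseteq x_1N$.
Thus $\mm\bar T=x_1\bar T$ and $\dim\bar M=n$.

The monomials of degree at least $d$ that survive in $\bar\OO$ are the $x_1^jx_i$ with $j\ge d-1$ and $1\le i\le n$.
All weights of $V$ are at least $-w$, so all weights of $\bar M$ are at least $(d-2)w$.
In $\bar\OO$ we have
\[
Y(x_1^{j+1})=(j+1)x_1^jY(x_1),\qquad Y(x_1^jx_i)=x_1^jY(x_i)\quad\text{for }i\ge2.
\]
Since $Y^{w+1}$ annihilates $V$, it annihilates $\bar M$.

The surjection $M\to\bar M$ commutes with $H$ and $Y$.
Decompose $M$ into irreducible modules, and let $M'$ be a summand whose image has dimension $s\ge1$.
The kernel of $M'\to\bar M$ is $Y$-stable, so it is spanned by the weight spaces of lowest weights.
Hence the image carries the $s$ highest weights of $M'$, and $Y^{s-1}$ is nonzero on it.
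This yields
\[
s\le w+1,\qquad\dim M'\ge(d-2)w+2s-1.
\]
If $s=1$, then $\dim M'\ge d-1\ge(d+1)/2$.
If $s\ge2$, then
\[
\dim M'\ge d(s-1)+1=\frac{s(d+1)}2+\frac{(s-2)(d-1)}2\ge\frac{s(d+1)}2.
\]
The numbers $s$ add up to at least $\dim\bar M=n$, and the claim follows.
\end{proof}

We shall also use the following known results.
\begin{itemize}
\item Let $I\subseteq\mm^l$ be $\mm$-primary, with $l\ge2$, and suppose that $\Der_\CC(\OO/I)$ is not solvable.
Then $\nu(I)\ge n+l-1$ \cite[Thm.~1]{Sch10}.
If equality holds, then $\OO/I\cong\CC[x,y]/\ideal{x,y}^l\otimes S$ for a zero-dimensional local complete intersection $S$ \cite[\S3]{Per14}.
\item If $n=2$ and $f$ has leading form $x^3+y^3$, then $X$ is of type $D_4$.
If $n=3$ and $f$ has leading form $x^3+y^3+xyz$, then $X$ is of type $T_{3,3,p}$ for some $p\ge4$ \cite[Ch.~15--16]{AGV85}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
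We first treat the listed singularities.
For $D_4$ we have $T=\mm^3$ and $\fg(T)=\fgl_2(\CC)$.
For $T_{3,3,p}$, put $\nn=\ideal{x,y}$ and $T'=\nn\mm^2+\ideal{z^p}\supseteq T$.
A basis of $T'/\mm T'$ consists of $z^p$ and the nine cubic monomials other than $z^3$.
Modulo $\mm T'$, the generators $x_i\p_jf$ with $i\ne j$ are
\[
x^2y,\quad xy^2,\quad3x^2y+y^2z,\quad3xy^2+x^2z,\quad3x^2z+yz^2,\quad3y^2z+xz^2,
\]
and they span six of the basis elements.
The other four generators
\[
3x^3+xyz,\quad3y^3+xyz,\quad pz^p+xyz,\quad x^3+y^3+z^p+xyz
\]
span the remaining four, because $\frac13+\frac13+\frac1p\ne1$.
So $T=T'$ by Nakayama's lemma.
The Lie algebra $\fg(T)$ contains the copy of $\fgl_2(\CC)$ acting on $x,y$.
It preserves the span of $x,y$, which is $\{v\in V\mid v\,\mathrm{Sym}^2V\subseteq T_3\}$.
Its Levi factor is therefore $\fsl_2(\CC)$.

Conversely, assume that $L^1$ is not solvable.

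\smallskip\noindent\emph{Case 1: $n=2$.}
Here $V$ is the standard module, so the modules $\mathrm{Sym}^iV$ are irreducible and pairwise non-isomorphic.
Hence $T=\mm^d$.
By \eqref{eq:bounds}, $d+1\le4$.
Thus $d=3$ and the orbit of $f_3$ is open in the space of binary cubics.
It is then the orbit of $x^3+y^3$, and $X$ is of type $D_4$.

\smallskip\noindent\emph{Case 2: $n=3$ and $V$ is irreducible.}
Let $x_1,x_2,x_3$ have weights $2,0,-2$, and let $e$ be as in \eqref{eq:line} for the $x_1$-axis.
Restriction to this axis shows that $M$ has the weight $2e$.
So it has an irreducible summand of highest weight at least $2e$.

If $e>d$, this summand lies in the kernel of the surjection $M\to T_d$, since the weights of $T_d$ are at most $2d$.
Then $\nu(T)\ge(2e+1)+3\ge12$, against \eqref{eq:bounds}.

If $e=d$, then $\bb_{d-1}$ contains a form involving $x_1^{d-1}$.
Being $H$-stable, it contains $x_1^{d-1}$ itself.
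So $T_d$ contains $x_1^d$, of weight $2d$, and the linearly independent forms $x_1^{d-1}x_3$ and $Y^2(x_1^d)$, of weight $2d-4$.
Hence $\dim T_d\ge(2d+1)+(2d-3)\ge10$, again against \eqref{eq:bounds}.
This case does not occur.

\smallskip\noindent\emph{Case 3: $n=3$ and $V$ is reducible.}
Then $V$ is the sum of a standard module with basis $x,y$ and a trivial module with basis $z$.
Put $\nn=\ideal{x,y}$.
Decomposing into isotypic components shows that every $\fs$-stable $\mm$-primary ideal is a sum of ideals $\nn^iz^j$.
This applies to $T$ and $\bb$.
Let $t_i$ be minimal with $\nn^iz^{t_i}\subseteq T$.
Then $t_0\ge t_1\ge\cdots$ and
\begin{equation}\label{eq:drops}
\nu(T)=1+\sum_{i\ge1,\ t_i<t_{i-1}}(i+1).
\end{equation}
Let $e$ be the first index with $t_e=0$.
By \eqref{eq:line} for the $z$-axis and the $x$-axis, $\bb$ contains $z^{t_0-1}$ and $\nn^{e-1}$.
Since $\mm\bb\subseteq T$, it follows that $t_1<t_0$ and $t_{e-1}=1$.
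Also $t_1\ge2$, as $T\subseteq\mm^3$.
So the first index $j$ with $t_j=1$ satisfies $2\le j<e$, and the indices $1,j,e$ all occur in \eqref{eq:drops}.
By \eqref{eq:bounds},
\[
1+2+(j+1)+(e+1)\le10.
\]
This forces $j=2$ and $e=3$, so that $d=3$ and
\[
T=\nn^2\mm+\nn z^{t_1}+\ideal{z^{t_0}}.
\]

Suppose that $t_1\ge3$.
Then $T_3$ is the $7$-dimensional space of cubics in $\nn^2$.
In particular, $f_3=c(x,y)+z\,q(x,y)$.
Since $z\p_xf_3$ and $z\p_yf_3$ lie in $\nn^2$, we get $q=0$.
But then $\p_zf_3=0$ and $\dim T_3\le6$, a contradiction.

Hence $t_1=2$.
As $\dim T_3\le9$, the space $T_3$ consists exactly of the cubics vanishing at $(0:0:1)$.
So $f_3$ is singular at this point and has a $9$-dimensional orbit.
The singular ternary cubics form an irreducible variety of dimension $9$, in which the orbit of the nodal cubic $x^3+y^3+xyz$ is dense.
Thus $f_3$ lies in this orbit, and $X$ is of type $T_{3,3,p}$ with $p\ge4$.

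\smallskip\noindent\emph{Case 4: $X$ is quasihomogeneous.}
We may assume that $f\in\mm J$, so that $T=\mm J$ and $J\subseteq\bb\subseteq J:\mm$.
The ring $\OO/J$ is Gorenstein, so $\dim(J:\mm)/J=1$ and $\nu(\bb)\le n+1$.
We have $\bb\subseteq\mm^2$ and $\fg(\bb)\supseteq\fg(T)$.
By Lemma~\ref{lem:basic}(c), $\Der_\CC(\OO/\bb)$ is not solvable.
Schulze's bound now gives $\nu(\bb)=n+1$, whence $\bb=J:\mm$.
Perepechko's theorem, with $l=2$, shows that the socle of $\OO/\bb$ has dimension $2$.
On the other hand, this socle is $(J:\mm^2)/(J:\mm)$.
By Gorenstein duality in $\OO/J$, it is dual to $\mm/(\mm^2+J)=V$.
So $n=2$, and we are in Case~1.

\smallskip\noindent\emph{Case 5: $d\ge2n$.}
By Lemma~\ref{lem:count} and \eqref{eq:bounds}, $n^2+n/2\le\nu(T)\le n^2+1$.
So $n=2$ and $d\ge4$, which Case~1 excludes.
\end{proof}

\begin{rmk}
The singularity $D_4$ shows that a Levi factor can appear and disappear along the sequence $L^k$ while the dimension keeps growing.
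For it, $(\tau^0,\tau^1,\tau^2)=(4,6,9)$ and $(\lambda^0,\lambda^1,\lambda^2)=(4,10,13)$, and $L^1$ is the only nonsolvable member of the sequence.
In particular, $\Theta_{I_k}$ need not be contained in $\Theta_{I_{k+1}}$.
The map $\epsilon$ in Lemma~\ref{lem:step} measures this failure.
\end{rmk}

\end{document}
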